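\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\RR{{\mathbb R}}
\def\tr{\mathrm{tr}\,}
\def\Tr{\mathrm{Tr}\,}
\def\vol{\mathrm{vol}}
\def\Ric{\mathrm{Ric}}
\def\Rm{\mathrm{Rm}}
\def\cD{\mathcal{D}}
\def\cI{\mathcal{I}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent{\bf Proof.} }
\def\qed{\par\rightline{$\Box$}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Heat Trace of the Conformal Laplacian\\ on the Four-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the heat trace of the conformal Laplacian for metrics conformal
to the round metric on $S^4$. By evaluating the third heat invariant of
an explicit metric with three cylindrical ends we construct smooth
metrics of positive scalar curvature whose heat trace exceeds its Weyl
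term. This disproves two conjectures of Morpurgo. We also show that, at
every sufficiently small time, the Weyl term is exceeded by a fixed
factor in every conformal class on every closed four-manifold.
\end{abstract}

\section{Introduction}

Extremal problems for spectral functions in a conformal class link heat
kernel theory with the sharp inequalities of analysis. For the conformal
Laplacian on a sphere the round metric is extremal for the first
eigenvalue, for the determinant in low even dimensions
\cite{bcy92,branson95}, and for the zeta function at large integers
\cite{morpurgo02}. Much less is known about the heat trace itself.

Let $g_0$ be the round metric on $S^n$, let $g$ be a conformal metric of
the same volume, let $Y_g$ be its conformal Laplacian, and put
$F_g(t)=t^{n/2}\,\Tr\exp(-tY_g)$. Morpurgo proposed two conjectures,
recorded in the problem list \cite{aim06}. In our notation they read:
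\begin{description}
\item[(A)] For $n\ge3$ one has $\sup_{t>0}F_g(t)\le\sup_{t>0}F_{g_0}(t)$.
\item[(B)] For $n\ge4$ the function $F_g(t)$ is decreasing in $t$.
\end{description}
They were motivated by the Cwikel--Lieb--Rozenblum inequality. For $n=4$
either of them says that the heat trace never exceeds its Weyl term, and
this would give that inequality with $e^2/2\approx3.69$ times the
semiclassical constant, in place of the factor $6.03$ of
Lieb \cite{lieb80}. The monotonicity in (B) is known for the round
metric, and for each fixed $g$ it holds both for small and for large $t$.

Our goal is to show that {\it both conjectures are false for $n=4$}
(Theorem~\ref{thm-weyl}). In this dimension the first heat invariant
vanishes and the second is topological, so the first information about
the metric is carried by the third. We show that this invariant can be
made positive and proportional to the volume. The resulting excess of the
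heat trace then occurs in every conformal class on every closed
four-manifold (Theorem~\ref{thm-all}).

\section{Geometry of Conformally Flat Four-Manifolds}

\subsection{Schouten Tensor}

Throughout, $(M,g)$ is a smooth four-dimensional Riemannian manifold. Our
sign conventions are such that $R_{1212}=1$ on the unit sphere and
$-\Delta\ge0$. The Schouten tensor, its trace and the conformal Laplacian
are
\be
P=\tfrac12(\Ric-Jg),\qquad J=\tr P=\tfrac16R,\qquad Y=-\Delta+J .
\ee
For $\hat g=e^{2f}g$ one has $Y_{\hat g}=e^{-3f}Y_g\,e^{f}$ and, as
covariant tensors,
\be
\hat P=P-\nabla^2f+df\otimes df-\tfrac12|df|^2g .
\label{conf}
\ee
The eigenvalues $\nu_1,\dots,\nu_4$ of $P$ are always taken with respect
to the metric to which $P$ belongs.

Suppose that $g$ is locally conformally flat. Then
\be
R_{ijkl}=P_{ik}g_{jl}+P_{jl}g_{ik}-P_{il}g_{jk}-P_{jk}g_{il},
\qquad \nabla_kP_{ij}=\nabla_iP_{kj}.
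\label{lcf}
\ee
In an eigenframe of $P$ the curvature operator is diagonal, with
sectional curvatures $\nu_i+\nu_j$, and the Ricci eigenvalues are
$2\nu_i+J$. Hence
\be
\begin{aligned}
|\Ric|^2&=4|P|^2+8J^2, & |\Rm|^2&=8|P|^2+4J^2,\\
|\nabla\Ric|^2&=4|\nabla P|^2+8|\nabla J|^2,\quad &
|\nabla\Rm|^2&=8|\nabla P|^2+4|\nabla J|^2,
\end{aligned}
\label{quad}
\ee
and
\be
\begin{aligned}
\tr\Ric^3&=8\,\tr P^3+12J|P|^2+10J^3,\\
R_{ij}R_{kl}R_{ikjl}&=-8\,\tr P^3+16J|P|^2+10J^3,\\
R_{ij}R_{iklm}R_{jklm}&=20J|P|^2+4J^3,\\
R_{ijkl}R_{ijmn}R_{klmn}&=24J|P|^2 .
\end{aligned}
\label{cubic}
\ee

Let $M$ be closed as well. By (\ref{lcf}) we have
$|\nabla P|^2=\nabla_kP_{ij}\nabla_iP_{kj}$ and $\mathrm{div}\,P=dJ$.
Integration by parts and the Ricci identity produce the curvature term
$\sum_{i<j}(\nu_i+\nu_j)(\nu_i-\nu_j)^2=4\,\tr P^3-J|P|^2$, so that
\be
\int_M|\nabla P|^2=\int_M\left(|\nabla J|^2-4\,\tr P^3+J|P|^2\right).
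\label{weitz}
\ee
The Chern--Gauss--Bonnet formula takes the form
\be
\int_M\left(J^2-|P|^2\right)=4\pi^2\chi(M).
\label{cgb}
\ee

\subsection{Heat Invariants}

On a closed manifold we denote the heat trace and its ratio to the Weyl
term by
\be
Z_g(t)=\Tr\exp(-tY_g),\qquad H_g(t)=\frac{(4\pi t)^2Z_g(t)}{\vol(g)} .
\ee
Note that $H_{cg}(ct)=H_g(t)$ for constants $c>0$. At fixed volume
$F_g$ is a constant multiple of $H_g$.

We use the following classical result \cite{gilkey75,gilkey95}; see also
\cite{vassilevich03}. For a smooth function $E$ there is an expansion
$\Tr\exp[t(\Delta+E)]\sim(4\pi t)^{-2}\sum_kA_kt^k$ as $t\to0$, where
$A_0=\vol(g)$, $A_1=\int_M(E+R/6)$,
\be
A_2=\frac1{360}\int_M\left(5R^2-2|\Ric|^2+2|\Rm|^2+60RE+180E^2\right),
\label{A2}
\ee
and
\be
A_3=\frac1{45360}\int_MU+\frac1{360}\int_MU_E ,
\label{A3}
\ee
with
\begin{align*}
U={}&-142|\nabla R|^2-26|\nabla\Ric|^2-7|\nabla\Rm|^2
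+35R^3-42R|\Ric|^2+42R|\Rm|^2\\
&-36\,\tr\Ric^3+20R_{ij}R_{kl}R_{ikjl}-8R_{ij}R_{iklm}R_{jklm}
+24R_{ijkl}R_{ijmn}R_{klmn},\\[4pt]
U_E={}&-30|\nabla E|^2-12\langle\nabla R,\nabla E\rangle+60E^3+30RE^2
+E\left(5R^2-2|\Ric|^2+2|\Rm|^2\right).
\end{align*}

We define a local invariant and its integral by
\be
\cD=9|\nabla J|^2+8J^3-6J|P|^2-8\,\tr P^3,\qquad
\cI(g)=\int_M\cD\;d\vol_g .
\label{defD}
\ee
The notation $\cI$ will also be used for manifolds with ends or with
boundary. Under constant rescaling $\cI(cg)=c^{-1}\cI(g)$.

\begin{proposition}\label{prop-heat}
For the conformal Laplacian on a closed locally conformally flat
four-manifold,
\be
A_1=0,\qquad A_2=-\frac{4\pi^2}{45}\chi(M),\qquad
A_3=-\frac{1}{1890}\,\cI(g).
\ee
\end{proposition}

\proof
Here $E=-J$ and $R=6J$, so $A_1=0$. By (\ref{quad}) and (\ref{A2}),
$A_2=\frac1{45}\int_M(|P|^2-J^2)$, and we apply (\ref{cgb}). Next,
(\ref{quad}) and (\ref{cubic}) give
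\begin{align*}
U&=-5348|\nabla J|^2-160|\nabla P|^2+6360J^3+1312J|P|^2-448\,\tr P^3,\\
U_E&=42|\nabla J|^2-52J^3-8J|P|^2 .
\end{align*}
Eliminating $|\nabla P|^2$ by (\ref{weitz}), we obtain
\[
45360A_3=\int_M(U+126U_E)
=\int_M\left(-216|\nabla J|^2-192J^3+144J|P|^2+192\,\tr P^3\right),
\]
which is $-24\,\cI(g)$.
\qed

Two symmetric spaces will be important. On the unit sphere all
$\nu_i=\frac12$, and on the unit cylinder $\RR\times S^3$ the eigenvalues
are $\frac12,\frac12,\frac12,-\frac12$. Therefore
\be
\cD=48\quad\mbox{on }S^4,\qquad\qquad \cD=0\quad\mbox{on }\RR\times S^3 .
\label{models}
\ee
By scaling, $\cD$ vanishes on round cylinders of every radius.

\medskip
\noindent{\bf Remarks.}
First, the third coefficient of the conformal Laplacian has been studied
before, see \cite{parker87,branson95}. We have included the reduction in
order to fix the normalization. For the unit sphere it gives
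$H_{g_0}(t)=1-\frac1{15}t^2-\frac8{315}t^3+\cdots$, in agreement with the
known spectrum.

Second, on closed manifolds (\ref{weitz}) gives
\[
\cI=\int_M\left\{7|\nabla J|^2+2|\nabla P|^2+8J(J^2-|P|^2)\right\}.
\]
In view of (\ref{cgb}), this suggests looking for negative values of
$\cI$ on a piece of negative Euler characteristic with nearly constant
$J>0$. The simplest such piece is a sphere with three punctures.

\section{Metrics with Cylindrical Ends}

\subsection{A Metric with Three Ends}

Regard $S^4$ as the unit sphere in $\RR^2\times\RR^3$. Let $x$ be the
$\RR^2$-component of a point, let $\phi$ be its polar angle, and put
$z=1-|x|^2$. Let $e_1,e_2,e_3$ be the unit vectors in $\RR^2$ with polar
angles $0,2\pi/3,4\pi/3$, viewed also as points of $S^4$. We set
\be
D_i=1-x\cdot e_i,\qquad \Pi=D_1D_2D_3 .
\ee
Then
\be
\sum_iD_i=3,\qquad \sum_{i<j}D_iD_j=\frac{9+3z}4,\qquad
\Pi=\frac{1+3z-|x|^3\cos3\phi}{4}.
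\label{sym}
\ee
In particular $0\le\Pi\le1$, and $\Pi$ vanishes only at the points $e_i$.
Our basic metric is
\be
g_*=\frac{g_0}{\Pi}\qquad\mbox{on }S^4\setminus\{e_1,e_2,e_3\}.
\ee

\begin{proposition}\label{prop-curv}
Let $\kappa=\frac9{64}z(3+z)$. The metric $g_*$ satisfies
\begin{align}
J&=\tfrac18(9-3z-2\Pi)\ \ge\ \tfrac12,\label{J}\\
|P|^2&=J^2+\tfrac32J\Pi+\tfrac34\Pi^2-2\kappa,\label{P2}\\
\tr P^3&=\tfrac14J^3-\tfrac9{16}J\Pi^2-\tfrac38\Pi^3+\tfrac32\Pi\kappa,
\label{P3}\\
|\nabla J|^2&=\tfrac9{32}\,\Pi\left[z(5-z)+\Pi(1-3z-2\Pi)\right].
\label{dJ}
\end{align}
\end{proposition}

\proof
For functions of $x$ alone, the Hessian and the inner product of the
round metric are
\be
\nabla^2f=\partial^2f-(x\cdot\partial f)\,g_0,\qquad
\langle df,dh\rangle_0=\partial f\cdot G\,\partial h,\qquad
G=1-x\otimes x,
\ee
where $\partial$ is the gradient in $\RR^2$. Note that $\det G=z$. Take
$f=-\frac12\log\Pi$ and put
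\[
u_i=\frac1{D_i},\qquad s=\sum_iu_i,\qquad v=\sum_iu_ie_i,\qquad
B=\sum_iu_i^2\,e_i\otimes e_i .
\]
Then $\partial f=v/2$ and $\partial^2f=B/2$. By (\ref{sym}),
$s=(9+3z)/(4\Pi)$ and $\sum_{i<j}u_iu_j=3/\Pi$. Since
$e_i\cdot e_j=-\frac12$ for $i\ne j$, we find
\be
x\cdot v=s-3,\qquad |v|^2=s^2-\frac9\Pi,\qquad
v\cdot Gv=6s-9-\frac9\Pi,\qquad \tr(GB)=2s-3 .
\label{aux}
\ee
The Schouten tensor of $g_0$ is $g_0/2$. So by (\ref{conf}) that of $g_*$
is $m\,g_0+K$, where
\[
m=\tfrac12+\tfrac12x\cdot v-\tfrac18v\cdot Gv
=\tfrac18\left(1-2s+9/\Pi\right),\qquad
K=-\tfrac12B+\tfrac14v\otimes v,
\]
and $K$ is pulled back from $\RR^2$. The eigenvalues of $P$ are thus
$\mu,\mu,\mu+k_1,\mu+k_2$, where
\[
\mu=\Pi m=\tfrac1{16}(9-3z+2\Pi)
\]
and $k_1,k_2$ are the eigenvalues of the $2\times2$ matrix $\Pi GK$. From
(\ref{aux}) we get
\[
k_1+k_2=\tfrac18(3z-9-6\Pi).
\]
This proves the formula in (\ref{J}). The bound follows from
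$z,\Pi\le1$.

Further, $\det B=\frac34\sum_{i<j}u_i^2u_j^2$, and
$\det(e_i,v)^2=\frac34(u_j-u_l)^2$ for $\{i,j,l\}=\{1,2,3\}$. Therefore
\[
4\det K=\det B-\tfrac12\sum_iu_i^2\det(e_i,v)^2=\tfrac34\,u_1u_2u_3\,s ,
\]
and $k_1k_2=\Pi^2z\det K=\kappa$. Consequently $\mu=J/2+\Pi/4$, and the
two remaining eigenvalues of $P$ have sum $-\Pi/2$ and product
$\kappa-\mu^2-\mu\Pi/2$. Forming the power sums gives (\ref{P2}) and
(\ref{P3}).

Finally, $\partial z=-2x$ and $\partial\Pi=-\Pi v$, so that
\[
|dz|_0^2=4z(1-z),\qquad
\langle dz,d\Pi\rangle_0=\tfrac32z(3+z-4\Pi),\qquad
|d\Pi|_0^2=\tfrac92\Pi(1+z-2\Pi).
\]
Since $|\nabla J|^2=\frac1{64}\Pi\,|3dz+2d\Pi|_0^2$, we obtain
(\ref{dJ}).
\qed

\subsection{Evaluation of the Third Invariant}

\begin{proposition}\label{prop-int}
The integral $\cI(g_*)$ converges absolutely, and
\be
\cI(g_*)=8\pi^2\left(22-81\log\frac43\right)<0 .
\ee
\end{proposition}

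\proof
By (\ref{P2}) and (\ref{P3}),
\[
8J^3-6J|P|^2-8\,\tr P^3=-9\Pi J^2+3\Pi^3+12\kappa(J-\Pi).
\]
The volume element of $g_*$ is $\Pi^{-2}d\vol_{g_0}$. Using (\ref{J}) and
(\ref{dJ}) we get
\be
\frac{\cD}{\Pi^2}=\frac{81}{128}\,\frac{z(9-z^2)}{\Pi^2}
-\frac{27}{64}\,\frac{27-33z+14z^2}{\Pi}
+\frac{27}{32}(9-11z)-\frac{21}8\Pi .
\label{integrand}
\ee
Let $\theta$ be the round distance to $e_i$. Near $e_i$ the function
$\Pi$ is comparable to $\theta^2$, and $0\le z\le\theta^2$. So every term
in (\ref{integrand}) is $O(\theta^{-2})$ and is integrable on $S^4$.

The round volume is $8\pi^2/3$. Its normalized push-forward to the disc
$|x|\le1$ is
\[
\tfrac32\sqrt z\,dz\,\frac{d\phi}{2\pi},\qquad 0\le z\le1 .
\]
By (\ref{sym}), $\Pi=a-b\cos3\phi$ with $a=(1+3z)/4$ and
$a^2-b^2=z(3+z)^2/16$. The averages of $\Pi$, $\Pi^{-1}$ and $\Pi^{-2}$
over $\phi$ are, respectively,
\be
\frac{1+3z}4,\qquad \frac{4}{\sqrt z\,(3+z)},\qquad
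\frac{16(1+3z)}{z^{3/2}(3+z)^3}.
\label{avg}
\ee
Put $L=\log(4/3)$. The averages over $S^4$ of the first term, the second
term and the last two terms of (\ref{integrand}) are
\begin{align*}
\frac{243}{16}\int_0^1\frac{(3-z)(1+3z)}{(3+z)^2}\,dz
&=\frac{243}{16}(26L-7),\\
-\frac{81}{32}\int_0^1\frac{27-33z+14z^2}{3+z}\,dz
&=-\frac{81}{32}(252L-68),\\
\frac{27}{32}\left(9-\frac{33}5\right)-\frac{21}8\cdot\frac7{10}
&=\frac3{16}.
\end{align*}
Their sum is $66-243L$, which proves the formula. Since
$L=2\,\mathrm{artanh}(1/7)>2/7$, we have $81L>23$.
\qed

\noindent{\bf Remark.}
As a check, (\ref{P2}) and (\ref{avg}) give
$\int(J^2-|P|^2)\,d\vol_{g_*}=-4\pi^2$. This is the value predicted by
(\ref{cgb}) for a sphere with three cylindrical ends.

\subsection{Blocks and Caps}

By a {\it piece} we mean a compact locally conformally flat Riemannian
four-manifold with $J>0$, each of whose boundary components has a collar
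isometric to a collar of the unit cylinder $[0,\infty)\times S^3$.

\begin{proposition}\label{prop-block}
There is a piece $\mathcal B$, diffeomorphic to $S^4$ with three open
balls removed, such that $\cI(\mathcal B)<0$.
\end{proposition}

\proof
Near $e_i$ put $\tau=-\log\tan(\theta/2)$. Then
$g_0=\sin^2\theta\,(d\tau^2+g_{S^3})$ and $\sin^2\theta=D_i(2-D_i)$.
Hence
\[
g_*=\Phi\,(d\tau^2+g_{S^3}),\qquad \Phi=\frac{2-D_i}{D_jD_l},
\qquad \{i,j,l\}=\{1,2,3\}.
\]
The function $\Phi$ is smooth at $e_i$ and equals $8/9$ there. The
stereographic coordinates centered at $e_i$ are $e^{-\tau}\omega$ with
$\omega\in S^3$. So $\Phi-8/9$ and each of its derivatives on the
cylinder are $O(e^{-\tau})$.

Fix a smooth function $\eta:\RR\to[0,1]$ equal to $1$ on $(-\infty,0]$
and to $0$ on $[1,\infty)$. On each end replace $\Phi$ by
\[
\tfrac89+\eta(\tau-T)\left(\Phi-\tfrac89\right),
\]
and discard the region $\tau>T+2$. On $T\le\tau\le T+2$ the new metric is
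$O(e^{-T})$-close, with derivatives, to a round cylinder. There
$J=9/8+O(e^{-T})$ and, by (\ref{models}), $\cD=O(e^{-T})$. Thus $J>0$ for
large $T$, and the integral of $\cD$ tends to $\cI(g_*)<0$ as
$T\to\infty$. It remains to fix a large $T$ and multiply the metric by
$9/8$.
\qed

The ends can be closed with almost no change in $\cI$. The reason is that
a cylinder can be widened slowly at negligible cost, and a wide cap
contributes little by scaling.

\begin{proposition}\label{prop-cap}
For every $\varepsilon>0$ there is a piece $\mathcal C$, diffeomorphic to
a closed ball, such that $|\cI(\mathcal C)|<\varepsilon$.
\end{proposition}

\proof
By (\ref{conf}), the Schouten eigenvalues of a metric
$e^{2u(\tau)}(d\tau^2+g_{S^3})$ are
\be
\tfrac12e^{-2u}(1-u'^2)\quad\mbox{(three times)},\qquad
-e^{-2u}\left[\tfrac12(1-u'^2)+u''\right].
\label{warp}
\ee
In particular $J=e^{-2u}(1-u'^2-u'')$.

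First we construct one cap $\mathcal C_0$. On $\tau\ge0$ take $u(0)=0$
and $u'=-\psi(\tau)\tanh\tau$. Here $\psi$ is smooth and nondecreasing,
vanishes near $0$, and equals $1$ near $1$ and beyond. Then $|u'|<1$ and
$u''\le0$, so $J>0$. For $\tau\ge1$ the function $e^u$ is a constant
multiple of $1/\cosh\tau$. The metric there is round, and it closes up
smoothly at $\tau=\infty$.

Next, fix $\rho>1$ and consider the neck $0\le\tau\le T$ with
$u=\psi(\tau/T)\log\rho$. It joins a cylinder of radius $1$ to a cylinder
of radius $\rho$. As $T\to\infty$, the function $u$ stays bounded,
$u'=O(T^{-1})$, and $u'',u'''=O(T^{-2})$. By (\ref{warp}), the
eigenvalues of $P$ differ by $O(T^{-2})$ from those of the cylinder of
radius $e^{u}$, and $|\nabla J|=O(T^{-1})$. So $J>0$ for large $T$, and
$\cD=O(T^{-2})$ by (\ref{models}). The volume of the neck is $O(T)$.

Attach to the wide end of the neck the cap $\mathcal C_0$ with its metric
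multiplied by $\rho^2$. The resulting piece $\mathcal C$ has
\[
\cI(\mathcal C)=\rho^{-2}\cI(\mathcal C_0)+O(T^{-1}),
\]
where the implied constant depends on $\rho$. We choose first $\rho$ and
then $T$ large.
\qed

\subsection{Chains of Blocks}

From now on we fix $\mathcal B$, write $\cI(\mathcal B)=-\beta$ with
$\beta>0$, and fix a cap $\mathcal C$ with $|\cI(\mathcal C)|<\beta/6$.
For $N\ge1$ we join $N$ copies of $\mathcal B$ in a chain and close the
$N+2$ free boundary spheres with copies of $\mathcal C$. All the
identifications are isometries of $S^3$. The collars are cylindrical, so
the result is a smooth closed Riemannian manifold $(M_N,g_N)$.

\begin{theorem}\label{thm-chain}
The manifold $(M_N,g_N)$ is conformally diffeomorphic to $(S^4,g_0)$ and
has positive scalar curvature. There are constants $w,C>0$, independent
of $N$, such that
\be
\vol(g_N)\le wN,\qquad \cI(g_N)\le-\tfrac12\beta N,
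\label{chain}
\ee
and, for $0<t\le1$,
\be
\left|(4\pi t)^2Z_{g_N}(t)-\vol(g_N)+\frac{8\pi^2}{45}t^2
+\frac{\cI(g_N)}{1890}t^3\right|\le CNt^4 .
\label{uniform}
\ee
\end{theorem}

\proof
The manifold $M_N$ is locally conformally flat, and it is simply
connected by van Kampen's theorem. By Kuiper's theorem \cite{kuiper49}, a
closed manifold with these two properties is conformally diffeomorphic to
the round sphere. The positivity of $J$ and the bounds (\ref{chain})
follow from the construction, since $N+2\le3N$.

There is a radius $r_0>0$, independent of $N$, such that every ball of
radius $r_0$ in $M_N$ is isometric to a ball in $\mathcal B$ or
$\mathcal C$ with its collars prolonged. Thus the injectivity radius is
bounded below, and the curvature and each of its derivatives are bounded,
uniformly in $N$. Consider the usual parametrix
\[
k(t;x,y)=\zeta(d(x,y))\,(4\pi t)^{-2}e^{-d(x,y)^2/4t}
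\sum_{j=0}^6t^ja_j(x,y),
\]
where $\zeta$ is a fixed cutoff supported below the injectivity radius.
Its coefficients are bounded uniformly in $N$, and
$|(\partial_t+Y)k|\le C't^4$ for $t\le1$, with $C'$ independent of $N$.

Since $J>0$, the semigroup $\exp(-tY)$ is a contraction of $L^\infty$. By
Duhamel's formula the heat kernel differs from $k$ by at most $C't^5$.
We integrate over the diagonal and use $\vol(g_N)\le wN$. Then
Proposition~\ref{prop-heat}, with $\chi=2$, gives (\ref{uniform}).
\qed

\section{Heat Trace}

\subsection{Round Sphere}

We need the maximum of $H_{g_0}$. It is known, and we give a short proof
by comparison with the Gaussian corrected by the Jacobian of the
exponential map, in the spirit of \cite{elworthy82}.

\begin{proposition}\label{prop-round}
One has $\sup_{t>0}H_{g_0}(t)=1$.
\end{proposition}

\proof
Let $r$ be the distance from a point $o\in S^4$, and put
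\[
q_t=(4\pi t)^{-2}e^{-r^2/4t}\left(\frac r{\sin r}\right)^{3/2}.
\]
Since $Y=-\partial_r^2-3\cot r\,\partial_r+2$ on radial functions, we
have, for $0<r<\pi$,
\[
(\partial_t+Y)q_t=\frac34\left(\frac1{\sin^2r}-\frac1{r^2}-\frac13\right)
q_t\ \ge\ 0 .
\]
At distance $\delta$ from the antipode, $q_t$ and its first and second
derivatives are $O(\delta^{-3/2})$, $O(\delta^{-5/2})$ and
$O(\delta^{-7/2})$. They are integrable, and Green's formula has no
boundary term there.

Let $\mathcal K$ be the heat kernel of $Y$, which is positive. It follows
that $\int q_\sigma(y)\,\mathcal K(t-\sigma;o,y)\,dy$ is nondecreasing in
$\sigma\in(0,t)$. Its limits at $\sigma=0$ and $\sigma=t$ are
$\mathcal K(t;o,o)$ and $q_t(o)=(4\pi t)^{-2}$. Hence $H_{g_0}\le1$.
Finally, $H_{g_0}(t)\to1$ as $t\to0$.
\qed

\subsection{Counterexamples}

A single block is already enough to beat the round metric at all small
times.

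\begin{theorem}\label{thm-small}
There is a smooth metric $g$ on $S^4$, conformal to $g_0$, with the same
volume and with positive scalar curvature, such that
\be
Z_g(t)-Z_{g_0}(t)=\gamma t+O(t^2)\quad\mbox{as }t\to0,\qquad \gamma>0 .
\ee
\end{theorem}

\proof
Rescale $g_1$ to the volume of $g_0$. By Proposition~\ref{prop-heat} the
coefficients $A_0,A_1,A_2$ of the two metrics coincide. By (\ref{chain})
and (\ref{models}), $A_3(g)>0>A_3(g_0)$.
\qed

This alone does not contradict (A) or (B), because the negative
coefficient $A_2$ dominates at small times. However, $A_2$ does not
depend on $N$, whereas $A_3$ grows linearly in $N$.

\begin{theorem}\label{thm-weyl}
There are a smooth metric $g$ on $S^4$, conformal to $g_0$, with the same
volume and with positive scalar curvature, and a time $t_*>0$ such that
\be
\Tr\exp(-t_*Y_g)>\frac{\vol(g)}{(4\pi t_*)^2}.
\label{excess}
\ee
Consequently, the conjectures {\rm (A)} and {\rm (B)} are false for
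$n=4$.
\end{theorem}

\proof
Put $b=\beta/7560$ and fix $t\in(0,1]$ with $Ct\le b$. By (\ref{chain})
and (\ref{uniform}),
\[
(4\pi t)^2Z_{g_N}(t)-\vol(g_N)
\ \ge\ -\frac{8\pi^2}{45}t^2+2bNt^3-CNt^4
\ \ge\ t^2\left(bNt-\frac{8\pi^2}{45}\right).
\]
This is positive for large $N$, so $H_{g_N}(t)>1$. Rescaling the metric
and the time by the same constant gives (\ref{excess}).

By Proposition~\ref{prop-round} we have
$H_g(t_*)>\sup_tH_{g_0}(t)$, which contradicts (A). Also
$H_g(t_*)>1=\lim_{t\to0}H_g(t)$, which contradicts (B).
\qed

\subsection{Arbitrary Conformal Classes}

The excess can be transplanted to any manifold by inserting many small
copies of the example. This device is familiar from the study of
conformal eigenvalues, see \cite{colbois03}.

\begin{theorem}\label{thm-all}
There are absolute constants $c,t_0>0$ with the following property. For
every closed Riemannian four-manifold $(M,h)$ and every $0<t<t_0$ there
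is a smooth metric $\tilde g$ of unit volume, conformal to $h$, such that
\be
\Tr\exp(-tY_{\tilde g})\ge\frac{1+c}{(4\pi t)^2}.
\ee
In particular, on $S^4$ the round metric fails to maximize the heat trace
by a factor of at least $1+c$ at every sufficiently small time.
\end{theorem}

\proof
Rescale the metric $g$ of Theorem~\ref{thm-weyl} so that $t_*=1$. Let
$\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $Y_g$. By
(\ref{excess}) there are $c>0$, $\delta>0$ and an integer $m$ such that
\be
S:=\sum_{j=1}^me^{-\lambda_j-2\delta}\ \ge\ \frac{(1+2c)\,V}{16\pi^2},
\qquad V:=\vol(g)+\delta .
\label{finite}
\ee
In stereographic coordinates $g=W(y)\,dy^2$ on $\RR^4$. Smooth functions
vanishing near a given point are dense in $H^1(S^4)$. So there are a ball
$\Omega\subset\RR^4$ centered at the origin and subspaces
$E_j\subset C_c^\infty(\Omega)$ of dimension $j$, for $j\le m$, such that
the Rayleigh quotient of $Y_g$ on $E_j$ is at most $\lambda_j+\delta$.

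Let $A\ge V$ and $k=\lfloor A/V\rfloor$. Choose $k$ distinct points of
$M$ and normal coordinates $\xi$ for $h$ at each of them. For small
$\varepsilon$, equip each of the $k$ disjoint sets
$\{\xi\in\varepsilon\overline\Omega\}$ with the metric
$\varepsilon^{-2}W(\xi/\varepsilon)\,h$. In the coordinates
$y=\xi/\varepsilon$ these metrics converge to $g$ in
$C^\infty(\overline\Omega)$ as $\varepsilon\to0$. We fix $\varepsilon$ so
small that each set has volume less than $V$ and the Rayleigh quotient on
each copy of $E_j$ is at most $\lambda_j+2\delta$.

The total volume of the $k$ sets is less than $A$. Hence we can extend
the conformal factor to a smooth positive function on $M$ so that the
resulting metric $g'$ has volume exactly $A$. The $k$ copies of $E_j$
have disjoint supports. By the min-max principle,
$\lambda_{kj}(Y_{g'})\le\lambda_j+2\delta$ for $j\le m$, and therefore
$Z_{g'}(1)\ge kS$.

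Now take $A=t^{-2}$ and $\tilde g=tg'$. This metric has unit volume, and
by (\ref{finite})
\[
(4\pi t)^2Z_{\tilde g}(t)=\frac{16\pi^2}{A}Z_{g'}(1)
\ge(1+2c)\frac{kV}{A}\ge(1+2c)(1-Vt^2).
\]
The right side is at least $1+c$ for all $t$ below a threshold that
depends only on $c$ and $V$. The last statement follows from
Proposition~\ref{prop-round}.
\qed

\section{Conclusion}

The earlier results in favor of (A) and (B) concern quantities for which
the round metric is indeed extremal: the first eigenvalue and the zeta
values \cite{morpurgo02}, and the first nontrivial heat invariant. They
control the two ends of the time axis separately for each metric. In
dimension four the small-time evidence rests on the topological
coefficient $A_2$, which does not grow with the complexity of the metric.

We have shown that the next coefficient can be positive and can grow in
proportion to the volume while the local geometry stays bounded. It then
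overtakes $A_2$ at a fixed small time. The computation is exact: the sign
comes down to the inequality $81\log(4/3)>22$. It follows that the heat
trace of the conformal Laplacian in dimension four admits no upper bound
with the Weyl constant, in any conformal class.

The argument uses the vanishing of $A_1$ and the scaling law
$\cI(cg)=c^{-1}\cI(g)$, both of which are special to four dimensions. It
does not decide (A) for $n=3$, or (A) and (B) for $n\ge5$. Nor does it
bear on Morpurgo's separate conjecture that the round metric minimizes
the heat trace on $S^2$ \cite{morpurgo96}. It would be interesting to
determine the supremum of $H_g(t)$ over all conformal metrics on $S^4$
and all times, which we now know to be strictly greater than one.

\begin{thebibliography}{99}

\bibitem{aim06} C. Morpurgo, problems contributed to the list of open
problems of the workshop {\it Low Eigenvalues of Laplace and
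Schr\"odinger Operators} (organized by M. Ashbaugh, R. Benguria and
R. Laugesen), American Institute of Mathematics, 2006.

\bibitem{branson95} T. P. Branson, Sharp inequalities, the functional
determinant, and the complementary series, Trans. Amer. Math. Soc.
{\bf 347} (1995), 3671--3742.

\bibitem{bcy92} T. P. Branson, S.-Y. A. Chang and P. C. Yang, Estimates
and extremals for zeta function determinants on four-manifolds, Commun.
Math. Phys. {\bf 149} (1992), 241--262.

\bibitem{colbois03} B. Colbois and A. El Soufi, Extremal eigenvalues of
the Laplacian in a conformal class of metrics: the ``conformal
spectrum'', Ann. Global Anal. Geom. {\bf 24} (2003), 337--349.

\bibitem{elworthy82} K. D. Elworthy and A. Truman, The diffusion equation
and classical mechanics: an elementary formula, in: {\it Stochastic
Processes in Quantum Theory and Statistical Physics}, Lecture Notes in
Physics {\bf 173}, Springer, 1982, 136--146.

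\bibitem{gilkey75} P. B. Gilkey, The spectral geometry of a Riemannian
manifold, J. Differential Geom. {\bf 10} (1975), 601--618.

\bibitem{gilkey95} P. B. Gilkey, {\it Invariance Theory, the Heat
Equation, and the Atiyah--Singer Index Theorem}, 2nd ed., CRC Press,
1995.

\bibitem{kuiper49} N. H. Kuiper, On conformally-flat spaces in the large,
Ann. of Math. {\bf 50} (1949), 916--924.

\bibitem{lieb80} E. H. Lieb, The number of bound states of one-body
Schr\"odinger operators and the Weyl problem, Proc. Sympos. Pure Math.
{\bf 36} (1980), 241--252.

\bibitem{morpurgo96} C. Morpurgo, Local extrema of traces of heat kernels
on $S^2$, J. Funct. Anal. {\bf 141} (1996), 335--364.

\bibitem{morpurgo02} C. Morpurgo, Sharp inequalities for functional
integrals and traces of conformally invariant operators, Duke Math. J.
{\bf 114} (2002), 477--553.

\bibitem{parker87} T. Parker and S. Rosenberg, Invariants of conformal
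Laplacians, J. Differential Geom. {\bf 25} (1987), 199--222.

\bibitem{vassilevich03} D. V. Vassilevich, Heat kernel expansion: user's
manual, Phys. Rep. {\bf 388} (2003), 279--360.

\end{thebibliography}

\end{document}
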